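\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Operator valued weights in depth two]{On the existence of operator valued weights for inclusions of depth two}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of A. Ocneanu, an irreducible inclusion of factors of finite index and depth two
comes from an action of a finite quantum group. M. Enock and R. Nest extended this in 1996--1998 to
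infinite index under two assumptions: the inclusion has an operator valued weight, and this weight
is regular. S. Vaes proved the converse in 2001.

We show that both assumptions can fail, even when depth two is taken in the strong sense that the
standard bimodule $X$ makes $X\boxtimes\overline X\boxtimes X$ a multiple of $X$. There is such an
inclusion of hyperfinite ${\rm II}_\infty$ factors whose operator valued weight is not regular, and one of
hyperfinite ${\rm III}_1$ factors which has no operator valued weight. In neither case is the subfactor
the fixed point algebra of an action of a locally compact quantum group.

The two examples belong to a family built from half-sided translations. All its members have the same
higher relative commutants. A member has an operator valued weight if and only if the generator of
the translations is positive or negative, and this weight is never regular.
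\end{abstract}

\maketitle

\section*{Introduction}

An inclusion of von Neumann algebras need not have a normal conditional expectation, and
Haagerup's operator valued weights \cite{H1}, \cite{H2} are the usual substitute. One has to know
whether such a weight exists, to what extent it is unique, and where it is finite. Uniqueness
criteria are given in \cite{H1}, Lemma 4.8 and in Zsid\'o's paper \cite{Z}. For an irreducible
inclusion, an operator valued weight is unique up to a scalar. Here we study the other two
questions in one of the principal applications of the theory, the reconstruction of a quantum group from a
subfactor.

Let $M_0\subset M_1$ be an irreducible inclusion of factors, with Jones tower $(M_n)_{n\geq 0}$. It has
\emph{depth two} if $M_0'\cap M_3$ is a type I factor $B(K)$ and $M_0'\cap M_2$ acts standardly on $K$.
If the index is finite, then $M_0$ is the fixed point algebra of an action of a finite dimensional Kac
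algebra on $M_1$. This theorem of Ocneanu was proved in \cite{Sz}, \cite{L} and \cite{D}. The extension to
infinite index was begun by Herman and Ocneanu \cite{HO} and carried out by Enock and Nest \cite{EN}, \cite{E}.
In present terminology their result reads: \emph{if an irreducible inclusion of depth two has a regular
operator valued weight, then $M_0$ is the fixed point algebra of an outer action of a locally compact
quantum group on $M_1$, and $M_2$ is the crossed product.} Regularity is a semi-finiteness
condition on the relative commutants, recalled in Section 1. Conversely, every integrable outer action
gives an inclusion of depth two with a regular operator valued weight \cite{V1}.

Thus a purely structural hypothesis suffices in finite index, while in infinite index two analytic
hypotheses are added. To ask whether they are needed, one must first exclude a degenerate case. There are
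proper inclusions all of whose higher relative commutants are trivial, for instance the singular half-sided modular
inclusions of \cite{LTU} and \cite{LS}. They have depth two only because $K=\C$. We therefore say
that an inclusion of depth two has \emph{strong depth two} if there is an isomorphism
\[
M_3\longrightarrow M_1\otimes B(K)\quad\text{which maps every $x\in M_0$ to $x\otimes 1$.}
\]
For the $M_0$--$M_1$ bimodule $X=L^2(M_1)$ this says that $X\boxtimes\overline X\boxtimes X\cong X\otimes K$.
In finite index it follows from depth two by Frobenius reciprocity. For integrable outer actions of quantum groups it is
the biduality theorem. The question is then whether strong depth two forces a regular operator valued
weight, and with it a quantum group. We have found neither a proof nor a counterexample in the literature.

We show that the answer is negative, and that each of the two hypotheses can fail. There are two irreducible inclusions
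of strong depth two, with the same higher relative commutants, such that
\begin{itemize}
\item[(A)] the first consists of hyperfinite ${\rm II}_\infty$ factors and has an operator valued weight, but the
associated weight from $M_2$ to $M_1$ is infinite on every non-zero positive element of $M_0'\cap M_2$;
\item[(B)] the second consists of hyperfinite ${\rm III}_1$ factors and has no faithful, semi-finite, normal
operator valued weight.
\end{itemize}
In both cases $M_0$ is not the fixed point algebra of any action of a locally compact quantum
group on $M_1$, integrable or not (Theorem \ref{main}).

The examples come from the half-sided translations of Borchers \cite{B}, Wiesbrock \cite{W}, and
Araki and Zsid\'o \cite{AZ}. The translations by $a>0$ are proper endomorphisms which form a semigroup,
and each is its own conjugate. Dilations permute them transitively. After crossing by the dilations, they
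combine into a single self-conjugate bimodule whose square is a multiple of itself. The model for this
step is the inclusion $P^{G_1}\subset P\rtimes G_2$ attached to two subgroups of a group acting on $P$
(see \cite{BH} and \cite{V2}). Here the translations are not automorphisms, and the resulting symmetry has no inverses.

Section 1 collects notations and known results. In Section 2 we introduce \emph{half-sided systems}
and prove a lemma on intertwiners in their crossed products. In Section 3 we attach an inclusion to every such
system, compute its Jones tower, and prove that it has strong depth two (Theorem \ref{depth}).
Section 4 shows that no quantum group action has the subfactor as its fixed point algebra (Theorem \ref{no-action}).

Section 5 is about operator valued weights. We prove that one exists exactly when the translations
satisfy a spectrum condition (Theorem \ref{existence}), and that it is never regular
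(Theorem \ref{singular}). In particular, the higher relative commutants do not decide whether an
operator valued weight exists, even for subfactors of strong depth two of the hyperfinite ${\rm III}_1$
factor (Corollary \ref{McDuff}).

\section{Preliminaries}

For modular theory and crossed products we refer to \cite{T}. We use the following conventions:
\begin{itemize}
\item inner products $(\,\cdot\,|\,\cdot\,)$ are linear in the first variable;
\item $\otimes$ is the von Neumann algebra tensor product, and an operator acting on some factors of a
tensor product keeps its name on the whole product;
\item the $w$-topology is the weak${}^*$ topology;
\item $\overline N{}^+$ is the extended positive part of $N$, and $\mathfrak N_\varphi=\{x;\ \varphi(x^*x)<+\infty\}$;
\item \emph{operator valued weight} means faithful, semi-finite, normal operator valued weight.
\end{itemize}

Let $N\subset M$ be von Neumann algebras with the same unit, and $\varphi$ a faithful, semi-finite, normal weight on $N$.
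We need four facts.
\begin{itemize}
\item[(O1)] If $T:M^+\to\overline N{}^+$ is an operator valued weight, then $\varphi\circ T$ is faithful,
semi-finite and normal, and $\sigma^{\varphi\circ T}_t|_N=\sigma^\varphi_t$ (\cite{H1}, Theorem 4.7).
\item[(O2)] Conversely, a faithful, semi-finite, normal weight $\psi$ on $M$ with $\sigma^\psi_t|_N=\sigma_t^\varphi$ for all $t$
is of the form $\varphi\circ T$ (\cite{H2}, Theorem 5.1).
\item[(O3)] $T$ is determined by $\varphi\circ T$ (\cite{H1}, Lemma 4.8).
\item[(O4)] If $N'\cap M=\C1$, any two operator valued weights $T,T'$ are proportional.
\end{itemize}
The last fact follows from (O1) and (O3), since the Connes cocycle of $\varphi\circ T$ and $\varphi\circ T'$ commutes with $N$.

The Jones tower of an inclusion of factors $M_0\subset M_1$ is defined without any weight: $M_{n+1}=J_nM_{n-1}'J_n$
on the standard Hilbert space of $M_n$, where $J_n$ is the modular conjugation. The algebras $M_j'\cap M_n$, with
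their inclusions, form the \emph{lattice of higher relative commutants}. An operator valued weight $T_1$ from $M_1$
to $M_0$ gives rise to operator valued weights $T_n$ from $M_n$ to $M_{n-1}$. It is \emph{regular} if $T_2$ is
semi-finite on $M_0'\cap M_2$ and $T_3$ is semi-finite on $M_1'\cap M_3$ (see \cite{EN}, \cite{V1}).

Let $\G$ be a locally compact quantum group \cite{KV}, with von Neumann algebra $L^\infty(\G)$ and
comultiplication $\Delta_\G$. An \emph{action} of $\G$ on $M$ is an injective, unital, normal ${}^*$-homomorphism
$\alpha:M\to M\otimes L^\infty(\G)$ with $(\alpha\otimes\id)\alpha=(\id\otimes\Delta_\G)\alpha$. Its fixed point algebra is
$\{x;\ \alpha(x)=x\otimes1\}$. Left actions are covered by passing to the opposite quantum group. We use only one
property of $\G$ (\cite{KV}, Lemma 6.4):
\begin{equation}\label{KV}
e\in L^\infty(\G)\text{ a projection},\quad \Delta_\G(e)\leq e\otimes1\quad\Longrightarrow\quad e=0\text{ or }e=1 .
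\end{equation}

Finally, let $Q$ be a von Neumann algebra with a cyclic and separating vector $\Omega$, modular operator
$\Delta$ and modular conjugation $J$. A unitary which normalizes $Q$ and fixes $\Omega$ commutes with $\Delta$ and $J$.
Let $U(b)=e^{ibh}$ fix $\Omega$ and satisfy $U(b)QU(-b)\subset Q$ for $b\geq0$. Borchers' theorem \cite{B} states that
\begin{equation}\label{Borchers}
h\geq0\quad\Longrightarrow\quad \Delta^{it}U(b)\Delta^{-it}=U(e^{-2\pi t}b),\qquad JU(b)J=U(-b).
\end{equation}
If $N\subset Q$ is a von Neumann subalgebra for which $\Omega$ is cyclic, with modular operator $\Delta_N$, then
$\Delta\leq\Delta_N$. Consequently $t\mapsto\Delta^{-it}\Delta_N^{it}$ extends to a $w$-continuous function on the strip
$0\leq{\rm Im}\,z\leq\frac12$, which is analytic in the interior and has contractions as values (see \cite{AZ}).

\section{Half-sided systems}

A \emph{half-sided system} consists of a von Neumann algebra $Q$ on a separable Hilbert space $H$, a cyclic and
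separating unit vector $\Omega$, strongly continuous one-parameter unitary groups $U(b)=e^{ibh}$ and $D(s)$, and
a unitary $S$. We require that all these unitaries fix $\Omega$ and that
\begin{itemize}
\item[(a)] $U(b)QU(-b)\subset Q$ if and only if $b\geq0$, and $JU(b)J=U(-b)$;
\item[(b)] $D(s)$ and $S$ normalize $Q$, $S$ commutes with $U$ and $D$, and
\[
D(s)U(b)D(-s)=U(e^sb);
\]
\item[(c)] $S^n$ converges weakly, as $n\to\infty$, to the projection onto $\C\Omega$.
\end{itemize}
No sign condition is imposed on $h$. The unitary $S$ is auxiliary: it will make our inclusions irreducible.

\begin{lemma}\label{faithful}
The map $(k,s,b)\mapsto S^kD(s)U(b)$ is injective on $\Z\times\R\times\R$.
\end{lemma}

\begin{proof}
This map is a representation of the product of $\Z$ with the affine group of the line, so we have to compute its kernel. Let
$S^kD(s)U(b)=1$. Then $U(b)$ normalizes $Q$, and (a) gives $b=0$. Conjugating $U$ by $S^kD(s)=1$, we get
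$U((e^s-1)b')=1$ for all $b'$, so $s=0$ by (a). Finally $H\neq\C\Omega$ by (a), so $S^k=1$ and (c) give $k=0$.
\end{proof}

We now describe two systems.

\emph{System} A. Take a von Neumann algebra $Q_*$ on a separable Hilbert space, a cyclic and separating unit vector $\Omega_*$,
and a non-trivial unitary group $U_*$ with positive generator, which fixes $\Omega_*$ and satisfies
$U_*(b)Q_*U_*(-b)\subset Q_*$ for $b\geq0$. We choose $Q_*$ injective. An example is the half-line algebra of the
chiral $U(1)$-current, with the vacuum and the translations (see \cite{GLW}); it is an Araki--Woods factor.

Let $(Q,\Omega,U)$ be the infinite tensor product, with respect to $\Omega_*$, of copies of $(Q_*,\Omega_*,U_*)$
indexed by $\Z$. Let $S$ be the shift, and put $D(s)=\Delta^{-is/2\pi}$. Then $h\geq0$ and $h\neq0$. Condition (c) is
the mixing property of the shift, and (b) and the relation $JU(b)J=U(-b)$ follow from \eqref{Borchers}. Suppose
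that $U(b)QU(-b)\subset Q$ for some $b<0$. Then $U(b)$ normalizes $Q$, so it commutes with $\Delta$, and
\eqref{Borchers} forces $h=0$. This contradiction proves (a).

\emph{System} B. Starting from system A, take on $H\otimes H$
\[
Q\otimes Q',\qquad \Omega\otimes\Omega,\qquad U(b)\otimes U(-b),\qquad D(s)\otimes D(s),\qquad S\otimes S .
\]
The modular objects are $\Delta\otimes\Delta^{-1}$ and $J\otimes J$. Since $U(-b)Q'U(b)\subset Q'$ for $b\geq0$,
conditions (a), (b), (c) follow from those for A. The generator of the translations restricts to $h$ on $H\otimes\Omega$ and to
$-h$ on $\Omega\otimes H$. So it is neither positive nor negative.

\smallskip
Let now an arbitrary half-sided system be given. Let $\Gamma=\Z\times\R^d$, and let $\pi$ be an injective, strongly continuous
unitary representation of $\Gamma$ on $H$, whose operators fix $\Omega$ and normalize $Q$, with $\pi(1,0)=S$. The main case is
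\begin{equation}\label{pi}
d=1,\qquad \pi(k,s)=S^kD(s).
\end{equation}
Let $\ell$ be the regular representation of $\Gamma$. We realize the crossed product $P=Q\rtimes\Gamma$ on
$H\otimes L^2(\Gamma)$, where it is generated by $Q$ and the unitaries $\lambda(g)=\pi(g)\otimes\ell(g)$. Put
\[
u=\lambda(1,0),\qquad (\Pi\xi)(g)=\pi(g)\xi(g).
\]
Then $\lambda(g)=\Pi\,\ell(g)\,\Pi^*$, and $\Pi Q'\Pi^*$ commutes with $P$.

This representation of $P$ is standard (\cite{T}, Section X.1), with modular conjugation
$(J_P\xi)(g)=\pi(g)J\xi(-g)$. Hence
\begin{equation}\label{right}
(J_PxJ_P\xi)(g)=\pi(g)JxJ\pi(g)^*\xi(g),\qquad (J_P\lambda(g_0)J_P\xi)(g)=\xi(g+g_0)
\end{equation}
for $x\in Q$ and $g_0\in\Gamma$. We denote by $\varphi$ the dual weight of the vector state of $\Omega$. It is invariant under
the dual action, and
\begin{equation}\label{modular}
\sigma_t^\varphi(x)=\Delta^{it}x\Delta^{-it},\qquad \sigma^\varphi_t(\lambda(g))=\lambda(g).
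\end{equation}

The next two lemmas use mixing to compute relative commutants, in the manner of the constructions of strictly outer
actions in \cite{V2}.

\begin{lemma}\label{vacuum}
Let $E$ be a Hilbert space, and put $\iota\xi=\Omega\otimes\xi$ for $\xi\in L^2(\Gamma)\otimes E$. For $z\in P\otimes B(E)$,
the operator $\tilde z=\iota^*z\iota$ belongs to $\ell(\Gamma)''\otimes B(E)$, and
\[
u^nzu^{-n}\longrightarrow\Pi\,\tilde z\,\Pi^*\quad\text{in the $w$-topology}.
\]
\end{lemma}

\begin{proof}
If $z=x\lambda(g)\otimes e$ with $x\in Q$, then $\tilde z=(x\Omega|\Omega)\,\ell(g)\otimes e$. This gives the first assertion,
and shows that $\Pi\tilde z\Pi^*\in P\otimes B(E)$.

We have $\Pi\iota=\iota$, and $\Omega$ is cyclic for $Q'$. So the range of $\iota$ is cyclic for $\Pi Q'\Pi^*$, and an element
$y\in P\otimes B(E)$ is determined by $y\iota$. Since $\ell(1,0)$ commutes with $P$, we have $u^nzu^{-n}=S^nzS^{-n}$. By (c),
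\[
u^nzu^{-n}\iota=S^nz\iota\longrightarrow\iota\tilde z=\Pi\tilde z\Pi^*\iota\quad\text{weakly}.
\]
Thus $\Pi\tilde z\Pi^*$ is the only $w$-cluster point of the bounded sequence $(u^nzu^{-n})$.
\end{proof}

In the following lemma $Y$ is either a point or the half-line $\R_+=(0,\infty)$ with the measure $da/a$. A function from $Y$
to the unitary group $\mathcal U(H)$ is identified with the decomposable operator which it defines.

\begin{lemma}\label{intertwiner}
Let $U_1,U_2:Y\to\mathcal U(H)$ be strongly continuous maps whose values fix $\Omega$, and put
$\Phi_j(g,a)=\pi(g)^*U_j(a)$. Assume that $z\in P\otimes B(L^2(Y))$ commutes with $u$ and that
\[
z\,U_1xU_1^*=U_2xU_2^*\,z,\qquad x\in Q .
\]
\begin{itemize}
\item[(i)] If $U_1=U_2$ and $\Phi_1$ is injective, then $z\in L^\infty(Y)$.
\item[(ii)] If $\Phi_1$ and $\Phi_2$ have disjoint ranges, then $z=0$.
\end{itemize}
\end{lemma}

\begin{proof}
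By Lemma \ref{vacuum} we have $z=\Pi\tilde z\Pi^*$, so $z\iota=\iota\tilde z$. Applying the assumed relation to
$\Omega\otimes\xi$, we obtain
\[
zU_1(x\Omega\otimes\xi)=U_2(x\Omega\otimes\tilde z\xi).
\]
As $\Omega$ is cyclic, $zU_1=U_2\tilde z$. This means that $\tilde z\,\Pi^*U_1=\Pi^*U_2\,\tilde z$. Taking matrix
coefficients in $H$, we get the following equality of operators on $L^2(\Gamma\times Y)$, for every function of the form
$f(v)=(v\eta|\eta')$ on $\mathcal U(H)$:
\begin{equation}\label{f}
\tilde z\,(f\circ\Phi_1)=(f\circ\Phi_2)\,\tilde z .
\end{equation}
The bounded Borel functions satisfying \eqref{f} form a unital algebra. It is closed under bounded pointwise limits of
sequences and, by the Fuglede--Putnam theorem, under complex conjugation. The matrix coefficients generate the Borel
structure of $\mathcal U(H)$. Hence \eqref{f} holds for all bounded Borel functions.

(i) The map $\Phi_1$ is a continuous injection on a $\sigma$-compact space. So every bounded Borel function on
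$\Gamma\times Y$ is of the form $f\circ\Phi_1$, and \eqref{f} gives $\tilde z\in L^\infty(\Gamma\times Y)$. Also $\tilde z$
commutes with $\ell(\Gamma)$, because $\Gamma$ is abelian. Thus $\tilde z\in L^\infty(Y)$ and $z=\tilde z$.

(ii) Apply \eqref{f} to the characteristic function of the $\sigma$-compact range of $\Phi_1$. This gives $\tilde z=0$.
\end{proof}

Taking for $Y$ a point and $U_1=U_2=1$, we obtain
\begin{equation}\label{outer}
(Q\cup\{u\})'\cap P=\C1 .
\end{equation}
In particular $P$ is a factor.

\begin{proposition}\label{types}
Let $\pi$ be given by \eqref{pi}. Then $P$ is the hyperfinite ${\rm II}_\infty$ factor for system {\rm A}, and the hyperfinite
${\rm III}_1$ factor for system {\rm B}.
\end{proposition}

\begin{proof}
In both cases $Q$ is injective and $\Gamma$ is amenable, so $P$ is an injective factor with separable predual. By \cite{C} and
\cite{H3} it is enough to determine its type.

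For system A, $P$ is the crossed product of $Q\rtimes\Z$ by a modular group, up to a change of parameter. So it has a faithful,
semi-finite, normal trace which is scaled by the dual action. A factor with this property is of type ${\rm II}_\infty$.

For system B, \eqref{modular} identifies $P\rtimes_{\sigma^\varphi}\R$ with the crossed product of $Q\otimes Q'$ by
$\Z\times\R^2$. In the notation of system A, this group acts through
\[
(k,s,t)\longmapsto S^kD(s-2\pi t)\otimes S^kD(s+2\pi t).
\]
Restricting to $H\otimes\Omega$ and to $\Omega\otimes H$, and using Lemma \ref{faithful}, we see that this representation is
injective. By \eqref{outer} with $d=2$, the algebra $P\rtimes_{\sigma^\varphi}\R$ is a factor. Hence $P$ is of type ${\rm III}_1$.
\end{proof}

\section{The inclusion and its Jones tower}

From now on we fix a half-sided system, $\pi$ is given by \eqref{pi}, and elements of $\Gamma$ are written $g=(k,s)$. Let
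\[
L=L^2(\R_+,da/a),\qquad (V(s)f)(a)=f(e^{-s}a).
\]
The letter $a$ also denotes the operator of multiplication by $a$ on $L$, and $U(a)$ is the decomposable unitary with fibres
$U(a)$. On $H\otimes L^2(\Gamma)\otimes L$ we define an antiunitary operator by
\[
(\mathcal J\xi)(g,a)=W(g,a)\,\xi(-g,e^{-s}a),\qquad W(g,a)=U(a)\pi(g)J .
\]

\begin{lemma}\label{rho}
We have $\mathcal J^2=1$, and
\[
\rho(y)=\mathcal J\,(J_PyJ_P\otimes1)\,\mathcal J
\]
defines an injective, unital, normal ${}^*$-homomorphism $\rho:P\to P\otimes B(L)$. It satisfies
\begin{equation}\label{generators}
\rho(x)=U(a)xU(-a),\qquad\rho(\lambda(g))=\lambda(g)\otimes V(s),\qquad x\in Q,\ g\in\Gamma .
\end{equation}
\end{lemma}

\begin{proof}
The map $(g,a)\mapsto(-g,e^{-s}a)$ is a measure preserving involution. By (a) and (b),
\[
W(g,a)W(-g,e^{-s}a)=U(a)\pi(g)U(-e^{-s}a)\pi(-g)=1 .
\]
Thus $\mathcal J^2=1$, and $\rho$ is an injective, unital, normal ${}^*$-homomorphism.

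By \eqref{right}, $\rho(x)$ is decomposable, with fibres
\[
W(g,a)\,\pi(-g)JxJ\pi(g)\,W(g,a)^{-1}=U(a)xU(-a).
\]
These belong to $Q$ because $a>0$. For $g_0=(k_0,s_0)$ we have $W(g_0-g,e^{-s}a)=W(-g,e^{-s}a)\pi(g_0)$. So \eqref{right} gives
\begin{align*}
(\rho(\lambda(g_0))\xi)(g,a)&=W(g,a)W(g_0-g,e^{-s}a)\,\xi(g-g_0,e^{-s_0}a)\\
&=\pi(g_0)\,\xi(g-g_0,e^{-s_0}a).
\end{align*}
This proves \eqref{generators}, and hence $\rho(P)\subset P\otimes B(L)$.
\end{proof}

The \emph{inclusion of the system} is
\[
M_0=\rho(P)\ \subset\ M_1=P\otimes B(L).
\]
We notice that $u=\rho(u)\in M_0$.

\begin{lemma}\label{irreducible}
$M_0'\cap M_1=\C1$.
\end{lemma}

\begin{proof}
Let $z\in M_0'\cap M_1$. By Lemma \ref{faithful}, the map $(g,a)\mapsto\pi(g)^*U(a)$ is injective. So Lemma \ref{intertwiner} (i)
gives $z\in L^\infty(\R_+)$. Since $z$ commutes with $\lambda(0,s)\otimes V(s)$, it is invariant under dilations, hence constant.
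\end{proof}

\begin{lemma}\label{tower}
The Jones tower of $M_0\subset M_1$ is isomorphic to the sequence of factors $P\otimes B(L^{\otimes n})$, $n\geq0$, with the embeddings
\[
\rho\otimes\id:\ P\otimes B(L^{\otimes n})\longrightarrow P\otimes B(L)\otimes B(L^{\otimes n}).
\]
\end{lemma}

\begin{proof}
Let $\mathcal H=H\otimes L^2(\Gamma)$, and let $C$ be complex conjugation on $L$. The algebra $M_1$ is standard when it acts on the first two
factors of $\mathcal H\otimes L\otimes L$. Its modular conjugation $J_1$ is $J_P\otimes C\otimes C$ followed by the flip of the last two factors.
With $\mathcal K=J_P\otimes C$ and the usual leg numbering, we have
\[
J_1\rho(y)_{12}J_1=(\mathcal K\rho(y)\mathcal K)_{13},\qquad y\in P .
\]
The commutant of these operators is $M_2$. The unitary $Z=\mathcal J\mathcal K$ satisfies, by Lemma \ref{rho},
\[
Z\,\mathcal K\rho(y)\mathcal K\,Z^*=J_PyJ_P\otimes1,\qquad Z(y\otimes1)Z^*=\rho(y).
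\]
By the first equality, $\Ad Z_{13}$ maps $M_2$ onto $P\otimes B(L)\otimes B(L)$. By the second, it maps $y\otimes z\in M_1$ to
$\rho(y)_{13}z_2$. After a flip of the last two factors, the embedding of $M_1$ in $M_2$ is therefore $\rho\otimes\id$.

So $M_1\subset M_2$ is the tensor product of $M_0\subset M_1$ with $B(L)$. The basic construction commutes with such tensor
products, and the lemma follows by induction.
\end{proof}

We write $a_1,\dots,a_n$ for the variables of $L^{\otimes n}$, and put $c=a_1+\dots+a_n$ and $r_j=a_j/c$. Then
\[
\frac{da_1}{a_1}\cdots\frac{da_n}{a_n}=\frac{dc}{c}\cdot\frac{dr_1\cdots dr_{n-1}}{r_1\cdots r_n}.
\]
This gives a factorization
\begin{equation}\label{simplex}
L^{\otimes n}=L\otimes K_n ,
\end{equation}
where $L$ carries the variable $c$, and $K_n$ is the $L^2$-space of the open simplex $\{r_j>0,\ \sum_j r_j=1\}$.

\begin{theorem}\label{depth}
The inclusion of every half-sided system is irreducible and has strong depth two. Its lattice of higher relative commutants does not
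depend on the system: for $j<n$, the algebra $M_j'\cap M_n$ is $B(K_{n-j})$, acting in the variables $a_1,\dots,a_{n-j}$.
\end{theorem}

\begin{proof}
Let $\rho_n:P\to P\otimes B(L^{\otimes n})$ be the composition of the first $n$ embeddings of Lemma \ref{tower}. By \eqref{generators},
\[
\rho_n(x)=U(c)xU(-c),\qquad \rho_n(\lambda(g))=\lambda(g)\otimes V(s)^{\otimes n}.
\]
Under \eqref{simplex}, $V(s)^{\otimes n}$ becomes $V(s)\otimes1$. Therefore $\rho_n(y)=\rho(y)\otimes1$. So we have an isomorphism
\begin{equation}\label{amplification}
M_n\cong M_1\otimes B(K_n)\quad\text{which maps $y\in M_0$ to $y\otimes1$},
\end{equation}
and $M_0'\cap M_n=B(K_n)$ by Lemma \ref{irreducible}.

The image of $M_j$ in $M_n$ is $\rho_{n-j}(P)\otimes B(L^{\otimes j})$, which gives the formula for $M_j'\cap M_n$. The embedding
$M_n\to M_{n+1}$ sends an operator $z$ on $L^{\otimes n}$ to $1\otimes z$. Thus the whole lattice is independent of the system.

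It remains to locate $M_0'\cap M_2$ in $M_0'\cap M_3=B(K_3)$. It is the algebra $B(K_2)$ attached to the pair $(a_2,a_3)$. Apply
\eqref{simplex} first to this pair and then to the pair $(a_1,a_2+a_3)$. We get $K_3=K_2\otimes K_2$, with
$M_0'\cap M_2=1\otimes B(K_2)$. This is a standard representation of $B(K_2)$. Together with \eqref{amplification} for $n=3$, this proves strong
depth two.
\end{proof}

\begin{remark}
Grouping $(a_1,a_2)$ first gives a second factorization $K_3=K_2\otimes K_2$. The two are related by the transformation
\[
(x,y)\longmapsto\Big(xy,\ \frac{(1-x)y}{1-xy}\Big)
\]
of the open unit square, where $x=a_1/(a_1+a_2)$ and $y=(a_1+a_2)/c$. This is the known solution of the pentagon equation which underlies the
five term relation of the dilogarithm; see \cite{KS} and \cite{BS} for pentagonal transformations. Its first component is the
multiplication of the semigroup $(0,1)$. We will not use this fact.
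\end{remark}

\section{Quantum symmetries of the inclusion}

Put $w_p=1\otimes a^{ip}\in M_1$ for $p\in\R$. Let $\beta_p$ be the automorphism of $P$, belonging to the dual action, given by
\[
\beta_p(x)=x,\qquad\beta_p(\lambda(k,s))=e^{ips}\lambda(k,s).
\]
Since $a^{ip}V(s)a^{-ip}=e^{ips}V(s)$, formulas \eqref{generators} give
\begin{equation}\label{normalizer}
w_p\rho(y)w_p^*=\rho(\beta_p(y)),\qquad y\in P .
\end{equation}
In particular $w_p$ commutes with $\rho(Q)$ and $\rho(u)$. By \eqref{outer}, it follows that $w_p\notin M_0$ for $p\neq0$.

The next proposition says that a symmetry of the inclusion can only decrease the operator $a$.

\begin{proposition}\label{contraction}
Let $E$ be a Hilbert space, and $\alpha:M_1\to M_1\otimes B(E)$ a unital, normal ${}^*$-homomorphism with $\alpha(y)=y\otimes1$ for
$y\in M_0$. Then there is an injective operator $m$ on $E$ such that
\[
0\leq m\leq1\qquad\text{and}\qquad\alpha(w_p)=w_p\otimes m^{ip},\quad p\in\R .
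\]
\end{proposition}

\begin{proof}
By \eqref{normalizer}, $(w_p^*\otimes1)\alpha(w_p)$ commutes with $M_0\otimes1$. By Lemma \ref{irreducible} it belongs to $1\otimes B(E)$.
So $\alpha(w_p)=w_p\otimes m^{ip}$ for some injective, positive, self-adjoint operator $m$. Consequently $\alpha(f(a))=f(am)$ for every
bounded Borel function $f$ on $\R_+$. We have to prove that $m\leq1$.

For a self-adjoint operator $b$ on $L\otimes E$ we write $U(b)=\exp(i\,h\otimes b)$. Fix $x,x_1\in Q$ and put
\[
f(t)=(U(-t)x\Omega\,|\,x_1\Omega),\qquad t>0 .
\]
We have $\iota^*\rho(x_1)^*x\,\iota=f(a)$. By Lemma \ref{vacuum},
\[
u^n\rho(x_1)^*x\,u^{-n}\longrightarrow f(a).
\]
The homomorphism $\alpha$ is normal and fixes $u$ and $\rho(x_1)$. Hence
\[
u^n\rho(x_1)^*\alpha(x)\,u^{-n}\longrightarrow f(am).
\]
Lemma \ref{vacuum}, now with the Hilbert space $L\otimes E$, gives $\iota^*\rho(x_1)^*\alpha(x)\,\iota=f(am)$. In other words, for all
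$\xi,\xi_1\in L^2(\Gamma)\otimes L\otimes E$,
\[
\big(\alpha(x)(\Omega\otimes\xi)\,\big|\,U(a)(x_1\Omega\otimes\xi_1)\big)
=\big(U(-am)(x\Omega\otimes\xi)\,\big|\,x_1\Omega\otimes\xi_1\big).
\]
Let $b=a\otimes(1-m)$. Since $\Omega$ is cyclic, we obtain
\[
\alpha(x)(\Omega\otimes\xi)=U(b)(x\Omega\otimes\xi),\qquad x\in Q .
\]
Using this for $x_1$ and for $xx_1$, we get
\[
\alpha(x)U(b)(x_1\Omega\otimes\xi)=\alpha(xx_1)(\Omega\otimes\xi)=U(b)\,x\,(x_1\Omega\otimes\xi).
\]
Thus $\alpha(x)=U(b)xU(b)^*$.

On the other hand, $\alpha(x)$ belongs to $P\otimes B(L\otimes E)$, so it commutes with $\Pi x'\Pi^*$ for every $x'\in Q'$. The commutator of these
two operators is decomposable over $\Gamma\times{\rm sp}(b)$, with the strongly continuous fibres
\[
\big[\,U(t)xU(-t),\ \pi(g)x'\pi(g)^*\,\big],\qquad g\in\Gamma,\ t\in{\rm sp}(b).
\]
Hence all these fibres vanish. Taking $g=0$, we see that $U(t)QU(-t)\subset Q$ for every $t\in{\rm sp}(b)$. By (a) this means $b\geq0$, that
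is, $m\leq1$.
\end{proof}

\begin{theorem}\label{no-action}
Let $M_0\subset M_1$ be the inclusion of a half-sided system. If an action of a locally compact quantum group on $M_1$ fixes $M_0$
pointwise, then it fixes every $w_p$. In particular, $M_0$ is not the fixed point algebra of any such action, and the inclusion is not
of the form $N\subset N\rtimes\G$.
\end{theorem}

\begin{proof}
Let $\alpha$ be the action and $m$ the operator given by Proposition \ref{contraction}. Then $m\in L^\infty(\G)$. Applying
$(\alpha\otimes\id)\alpha=(\id\otimes\Delta_\G)\alpha$ to $w_p$, we get $\Delta_\G(m)=m\otimes m$.

For $0<\varepsilon\leq1$ let $e=\chi_{[\varepsilon,1]}(m)$. Since $m\leq1$,
\[
\Delta_\G(e)=\chi_{[\varepsilon,1]}(m\otimes m)\leq e\otimes1 .
\]
By \eqref{KV}, $e$ is $0$ or $1$. So $m$ is a non-zero scalar, and $\Delta_\G(m)=m\otimes m$ gives $m=1$. Thus $\alpha$ fixes $w_p$, which
does not belong to $M_0$ when $p\neq0$.

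The last assertion follows because $N$ is the fixed point algebra of the dual action on $N\rtimes\G$.
\end{proof}

\begin{remark}
Homomorphisms as in Proposition \ref{contraction} with $m\neq1$ do exist. By \eqref{amplification}, the embedding of $M_1$ in
$M_3\cong M_1\otimes B(K_3)$ is one. It sends $a$ to $a_3=c\,r_3$, so $m=r_3$.
\end{remark}

\section{Existence and regularity of operator valued weights}

The higher relative commutants are the same for all half-sided systems. The existence of an operator valued weight, however, depends
on the generator $h$ of the translations.

\begin{theorem}\label{existence}
For the inclusion $M_0\subset M_1$ of a half-sided system, the following conditions are equivalent:
\begin{itemize}
\item[(i)] there is an operator valued weight from $M_1$ to $M_0$;
\item[(ii)] there is a real number $\kappa\neq0$ such that $\Delta^{it}U(b)\Delta^{-it}=U(e^{\kappa t}b)$ for all $t,b\in\R$;
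\item[(iii)] $h\geq0$ or $h\leq0$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $T$ be an operator valued weight. Fix $t\in\R$, and let $v\in M_1$ be the value at $t$ of the Connes cocycle of
$\varphi\circ\rho^{-1}\circ T$ with respect to $\varphi\otimes\Tr$. By (O1),
\[
v\,(\sigma^\varphi_t\otimes\id)(\rho(y))=\rho(\sigma_t^\varphi(y))\,v,\qquad y\in P .
\]
Put $U_t(b)=\Delta^{it}U(b)\Delta^{-it}$. Taking $y=u$, and then $y=\sigma^\varphi_{-t}(x)$ with $x\in Q$, we find by \eqref{modular} that $v$ commutes with $u$ and that
\[
v\,U_t(a)xU_t(-a)=U(a)xU(-a)\,v .
\]
Since $v\neq0$, Lemma \ref{intertwiner} (ii) provides $g=(k,s)\in\Gamma$ and numbers $b_1,b_2>0$ with
\[
U_t(b_1)=\pi(g)U(b_2).
\]
Conjugation by $J$ turns this into $U_t(b_1)^*=\pi(g)U(-b_2)$. Multiplying the two equalities, we get
\[
1=\pi(g)U(b_2)\pi(g)U(-b_2)=\pi(2g)\,U\big((e^{-s}-1)b_2\big).
\]
By Lemma \ref{faithful}, $g=0$. Thus $U_t(b_1)=U(b_2)$. Conjugating by the dilations, which commute with $\Delta$, we obtain
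$U_t(b)=U(q(t)b)$ for all $b$, with $q(t)=b_2/b_1>0$.

As $U$ is injective, $q$ is well defined and multiplicative. It is a Borel function, because $U$ is a Borel isomorphism onto its range and
$t\mapsto U(q(t))=U_t(1)$ is continuous. Hence $q(t)=e^{\kappa t}$ for some $\kappa\in\R$.

If $\kappa=0$, then $U(1)QU(-1)$ is a subalgebra of $Q$ which is invariant under the modular group and has $\Omega$ as a cyclic vector. By Takesaki's
theorem it equals $Q$, which contradicts (a).

\smallskip
(ii)$\Rightarrow$(i). Let $A$ be the positive operator on $L$ with $A^{it}=V(\kappa t)$, and put
\begin{equation}\label{psi}
\psi=\varphi\otimes\Tr(A\,\cdot\,).
\end{equation}
The automorphism $\sigma_t^\psi=\sigma_t^\varphi\otimes\Ad V(\kappa t)$ fixes $\rho(\lambda(g))$. For $x\in Q$ it maps $\rho(x)$ to
\[
\Delta^{it}U(e^{-\kappa t}a)\,x\,U(-e^{-\kappa t}a)\Delta^{-it}=U(a)\sigma_t^\varphi(x)U(-a)=\rho(\sigma^\varphi_t(x)).
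\]
So $\sigma^\psi_t\circ\rho=\rho\circ\sigma_t^\varphi$. By (O2) there is an operator valued weight $T$ with $\psi=\varphi\circ\rho^{-1}\circ T$.

\smallskip
(iii)$\Rightarrow$(ii). If $h\geq0$, then \eqref{Borchers} gives (ii) with $\kappa=-2\pi$. If $h\leq0$, apply \eqref{Borchers} to $Q'$ and the
group $b\mapsto U(-b)$. This gives (ii) with $\kappa=2\pi$.

\smallskip
(ii)$\Rightarrow$(iii). This is the usual argument from the theory of half-sided modular inclusions. For $N=U(1)QU(-1)$ we have
$\Delta_N=U(1)\Delta U(-1)$, so
\[
\Delta^{-it}\Delta_N^{it}=U(e^{-\kappa t}-1).
\]
On vectors with compact spectral support for $h$, the contractive extension of this function to the strip $0\leq{\rm Im}\,z\leq\frac12$ is
given by $\exp\big(i(e^{-\kappa z}-1)h\big)$. At $z=i\varepsilon$ the modulus of this operator is $\exp(\sin(\kappa\varepsilon)h)$. Taking
$\varepsilon>0$ small, we conclude that $\kappa h\leq0$.
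\end{proof}

\begin{theorem}\label{singular}
Assume that the conditions of Theorem {\rm\ref{existence}} hold. Then every operator valued weight from $M_2$ to $M_1$ takes the value
$+\infty\cdot1$ on all non-zero positive elements of $M_0'\cap M_2$. In particular, no operator valued weight from $M_1$ to $M_0$ is regular.
\end{theorem}

\begin{proof}
Let $T$ be the operator valued weight defined by \eqref{psi}, and put $F=\rho^{-1}\circ T:M_1^+\to\overline P{}^+$. We first prove that
\begin{equation}\label{scaling}
F(w_pzw_p^*)=e^{-\kappa p}\,\beta_p(F(z)),\qquad z\in M_1^+,\ p\in\R .
\end{equation}
We have $a^{-ip}Aa^{ip}=e^{-\kappa p}A$, and hence $\psi(w_pzw_p^*)=e^{-\kappa p}\psi(z)$. Put
\[
F'(z)=e^{\kappa p}\,\beta_{-p}\big(F(w_pzw_p^*)\big).
\]
By \eqref{normalizer}, $\rho\circ F'$ is an operator valued weight from $M_1$ to $M_0$. Since $\varphi\circ\beta_p=\varphi$, we have
$\varphi\circ F'=\psi$. Now (O3) gives $F'=F$, which is \eqref{scaling}.

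By Lemma \ref{tower}, $F\otimes\id$ defines an operator valued weight from $M_2=P\otimes B(L)\otimes B(L)$ to $M_1$. Here $F$ acts on $P$ and on the
variable $a_1$, while the variable $a_2$ belongs to $M_1$. By (O4) it is enough to consider this weight.

Let $B=M_0'\cap M_2=B(K_2)$. For $y\in B^+$, the element $(F\otimes\id)(y)$ is invariant under conjugation by the unitaries of $M_0$. By Lemma
\ref{irreducible} it is a scalar $\mu(y)\in[0,+\infty]$, and $\mu$ is a faithful, normal weight on $B$.

Write $a_1=cr$ and $a_2=c(1-r)$, where $r\in(0,1)$ is the variable of $K_2$. The operator $c$ commutes with $B$. So conjugation by $a_1^{ip}$ and by
$a_2^{ip}$ acts on $B$ as conjugation by $r^{ip}$ and by $(1-r)^{ip}$, respectively. From \eqref{scaling}, and from the fact that $a_2^{ip}\in M_1$, we obtain
\begin{equation}\label{two}
\mu\circ\Ad r^{ip}=e^{-\kappa p}\mu,\qquad \mu\circ\Ad(1-r)^{ip}=\mu .
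\end{equation}

Let $e\in B$ be the projection for which $Be$ is the $w$-closure of $\mathfrak N_\mu$. By \eqref{two}, $e$ commutes with $r$. The restriction of $\mu$ to
$eBe$ is faithful, semi-finite and normal. A unitary preserves such a weight if and only if it belongs to its centralizer (cf. \cite{PT}, Theorem 3.6). So the
centralizer contains all $e(1-r)^{ip}$. Being a von Neumann algebra, it then contains all $e\,r^{ip}$ as well. The first equality in
\eqref{two} now gives $\mu=e^{-\kappa p}\mu$ on $eBe$ for every $p$. Since $\kappa\neq0$, this is possible only if $e=0$. Thus $\mathfrak N_\mu=\{0\}$.
\end{proof}

We can now state the result announced in the introduction.

\begin{theorem}\label{main}
There are two irreducible inclusions $M_0\subset M_1$ of strong depth two, with isomorphic lattices of higher relative commutants, with the
following properties.
\begin{itemize}
\item[(i)] In the first, $M_0$ and $M_1$ are hyperfinite ${\rm II}_\infty$ factors. There is an operator valued weight from $M_1$ to $M_0$, but there is no
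regular one.
\item[(ii)] In the second, $M_0$ and $M_1$ are hyperfinite ${\rm III}_1$ factors. There is no operator valued weight from $M_1$ to $M_0$.
\item[(iii)] In both, $M_0$ is not the fixed point algebra of any action of a locally compact quantum group on $M_1$.
\end{itemize}
\end{theorem}

\begin{proof}
Take the inclusions of the systems A and B. Their types are given by Proposition \ref{types} and their relative commutants by Theorem \ref{depth}. The
generator of the translations is positive for A, and neither positive nor negative for B. So (i) and (ii) follow from Theorems \ref{existence} and
\ref{singular}, and (iii) from Theorem \ref{no-action}.
\end{proof}

\begin{corollary}\label{McDuff}
Every properly infinite McDuff factor with separable predual has an irreducible subfactor of strong depth two which admits an operator valued weight, admits
no regular one, and is not the fixed point algebra of any action of a locally compact quantum group.

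The hyperfinite ${\rm III}_1$ factor has two irreducible subfactors of strong depth two, both isomorphic to it and with isomorphic lattices of higher
relative commutants, of which exactly one admits an operator valued weight.
\end{corollary}

\begin{proof}
Let $R$ be a properly infinite McDuff factor with separable predual, and $M_0\subset M_1$ the inclusion of system A. Then $M_j\otimes R\cong R$. The inclusion
$M_0\otimes R\subset M_1\otimes R$ has the Jones tower $(M_n\otimes R)$, the same higher relative commutants as before, and the operator valued weight
$T\otimes\id$. It has strong depth two by \eqref{amplification}, and no regular operator valued weight by Theorem \ref{singular} and (O4).

An action on $M_1\otimes R$ which fixes $M_0\otimes R$ leaves invariant the relative commutant $M_1\otimes1$ of $1\otimes R$. By Theorem \ref{no-action} it fixes
$w_p\otimes1$, which is not in $M_0\otimes R$ for $p\neq0$.

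For the second assertion, take for $R$ the hyperfinite ${\rm III}_1$ factor and compare with the inclusion of system B.
\end{proof}

\begin{remark}
We have not classified the inclusions of strong depth two. In all our examples the obstruction to a quantum group is the same: there is an operator which the
symmetries of the inclusion can decrease but never increase (Proposition \ref{contraction}). We do not know whether every irreducible inclusion of strong depth
two without a regular operator valued weight has a one-sided structure of this kind.
\end{remark}

\end{document}
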